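# Fields of definition of finite arithmetic subgroups of $GL_n$

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $G$ be a finite group of matrices with algebraic integer entries, stable under the absolute Galois group of a number field $F$. We determine the nonabelian simple groups which can occur in the part of its field of definition generated by inertia at a prime $p\ge 7$ unramified in $F$. They are exactly the classical groups of characteristic $p$. There is no restriction on $G$ or on the size of the matrices, and the bound $7$ is best possible. For $F=\mathbb Q$ this sharpens Mazur's reduction of Kitaoka's conjecture, and it gives the conjecture for $n<529$, and for $n<3481$ in the totally real case.

## 1 Introduction.

Let $F$ be a number field and $\overline{\mathbb Z}$ the ring of algebraic integers. We call a finite subgroup $G$ of $GL_n(\overline{\mathbb Z})$ *$F$-stable* if $Gal(\overline{\mathbb Q}/F)$ maps it to itself. The entries of its elements generate a Galois extension $K/F$, the *field of definition* of $G$, and $\Gamma=Gal(K/F)$ acts faithfully on $G$. Kitaoka's work on definite quadratic forms led to two conjectures.

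**Conjecture 1** *If $F=\mathbb Q$ and $K$ is totally real, then $G\subseteq GL_n(\mathbb Z)$.*

**Conjecture 2** *If $F=\mathbb Q$, then $\Gamma$ is abelian.*

The second implies the first, by the following result of Kitaoka and Suzuki [16].

**Theorem 1** *Both conjectures hold for $G$ if $\Gamma$ is nilpotent.*

Mazur [17] reduced Conjecture 2 to elementary abelian $p$-groups $G$ with $K$ unramified outside $p$. He also asked which fields of definition occur over other base fields, and showed that $\Gamma$ can be $A_5$, using an unramified extension.

Bartels and Malinin [2] later published a proof of Conjecture 2, and in [3] they considered certain relative extensions. We have not verified their proof and do not use it. The conjecture is equivalent (Theorem 4) to a positive answer to Tate's question whether $\mathbb Z/p$ and $\mu_p$ are the only simple commutative finite flat group schemes over $\mathbb Z$. The recent literature treats that question as open. It has been answered for $p\le19$ [1, 9, 10], and for $p\le 37$ under GRH [9].

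Our main result, Theorem 3, concerns an arbitrary base field, so it is not a consequence of Conjecture 2. Let $N_p\subseteq\Gamma$ be generated by the inertia groups of the primes over $p$. By a *classical simple group of characteristic $p$* we mean $PSL_d(q)$ $(d\ge2)$, $PSU_d(q)$ $(d\ge3)$, $PSp_d(q)$ $(d\ge4)$ or $P\Omega^\epsilon_d(q)$ $(d\ge7)$, with $q$ a power of $p$. We prove:

*If $p\ge7$ is unramified in $F$, then every nonabelian composition factor of $N_p$ is a classical simple group of characteristic $p$. Every such group occurs for some $F$ and $G$. The first assertion is false for $p=2,3,5$.*

For $F=\mathbb Q$ we deduce Conjecture 2 unless $\Gamma$ has a classical composition factor of characteristic $p\ge23$ other than $PSL_2(q)$. We do not prove the full conjecture.

The passage from tame inertia to algebraic tori goes back to Serre [21]. It was used by him and by Wintenberger [25] for abelian varieties, with $p$ large in terms of the dimension. To remove this dependence we use the theorem of Guralnick and Tiep [12] on small tensor powers, and hence the classification of finite simple groups. We combine it with arguments in the spirit of Blichfeldt's [4] on matrices with close eigenvalues.

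## 2 Inertia and flat group schemes

We begin with a standard observation; the link with group schemes is also discussed in [15].

**Lemma 1** *The $F$-stable groups, with their Galois actions, are exactly the groups of $\overline{\mathbb Q}$-points of finite flat group schemes over $O_F$.*

*Proof:* The Zariski closure of $G$ in $GL_n$ over $O_F$ is a flat subgroup scheme. It is finite because the coordinates of its points are integral. Conversely, the Hopf algebra of a finite flat group scheme is a direct summand of a free $O_F$-module. The regular representation, extended trivially to a complement, embeds the scheme in some $GL_n$, and all its $\overline{\mathbb Q}$-points are integral. □

Taking closures and quotients, we see that Galois stable subquotients of $G$ also come from finite flat group schemes.

For a prime $\beta$ of $K$ over $p$, let $G(\beta)$ be the kernel of reduction modulo $\beta$. It is a normal $p$-subgroup, the group of points of the connected component at $\beta$. The inertia group $I_\beta$ acts trivially on $G/G(\beta)$. Let $P_p$ be the product of the $G(\beta)$ for $\beta\mid p$. This is a normal, $\Gamma$-stable $p$-subgroup, and $N_p$ acts trivially on $G/P_p$.

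Refine the Frattini series of $P_p$ to a $\Gamma$-stable series whose quotients are simple $\mathbb F_p[\Gamma]$-modules. We call these the *$p$-factors* of $G$ and write $V_p$ for their direct sum. As usual, $O_p$ denotes the largest normal $p$-subgroup.

**Lemma 2** *The groups $N_p$ generate their direct product. The group $N_p$ acts semisimply on $V_p$, with kernel $O_p(N_p)$.*

*Proof:* For $\sigma\in N_p$ write $g^\sigma=a_\sigma(g)g$ with $a_\sigma(g)\in P_p$. If $\ell\ne p$, then $P_p$ and $P_\ell$ commute and meet trivially, so $N_p$ acts trivially on $P_\ell$. Hence $a_{\sigma\tau}=a_\sigma a_\tau=a_{\tau\sigma}$ for $\tau\in N_\ell$. The first assertion follows, since the $P_p$ generate their direct product.

Semisimplicity follows from Clifford's theorem, and it implies that $O_p(N_p)$ acts trivially. Suppose $\sigma\in N_p$ has order $m$ prime to $p$ and is trivial on $V_p$. Then it is trivial on $P_p$, so $g=g^{\sigma^m}=a_\sigma(g)^mg$ for all $g$, and $\sigma=1$. □

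Put $k=\overline{\mathbb F}_p$. We call a semisimple matrix $t$ over $k$ a *Raynaud element* if, for some $f$ and some generator $\omega$ of $\mathbb F_{p^f}^\times$, all its eigenvalues have the form
$$\omega^{e_0+e_1p+\dots+e_{f-1}p^{f-1}},\qquad e_i\in\{0,1\}.$$

**Lemma 3** *Let $p\ge5$ be unramified in $F$. The image $I$ of $I_\beta$ in $GL(V_p)$ is generated by the conjugates of a Raynaud element.*

*Proof:* Write $I=O_p(I)\rtimes\langle t\rangle$. By Raynaud [19, 3.4.4], the tame characters occurring in $V_p\otimes k$ are products of fundamental characters with exponents $0$ or $1$. Choosing $f$ divisible by all their levels, we see that $t$ is a Raynaud element.

If the conjugates of $t$ do not generate $I$, then $I$ has a quotient of order $p$. The different of the corresponding local extension has valuation at least $2(p-1)/p$, where $v(p)=1$. By Fontaine [10], the different of the whole extension cut out by $V_p$ has valuation less than $p/(p-1)$. This is impossible for $p\geq5$. □

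There is a converse.

**Lemma 4** *Let $p$ be any prime, $V$ a finite $\mathbb F_p$-space, and $N\subseteq GL(V)$ a group generated by the conjugates of a Raynaud element $t$. Then there are a number field $F$ unramified at $p$ and an $F$-stable group $G\simeq V$ with $\Gamma=N_p=N$.*

*Proof:* Choose a number field $E$ of degree $f$ in which $p$ is inert. The extension $E_p((-p)^{1/(p^f-1)})/E_p$ has group $\mathbb F_{p^f}^\times$, which we map to $N$ by $\omega\mapsto t$. Each simple summand of the resulting local module $V$ embeds in the generic fibre of one of Raynaud's $\mathbb F_{p^f}$-vector space schemes [19, §1.5, §3.4]. So $V$ is finite flat over $O_{E_p}$.

By a theorem of Moret-Bailly, in the form [5, Proposition 3.2], there are a finite extension $F_0/E$ in which $p$ splits completely and an $N$-extension $K_0/F_0$ with this local behaviour at every prime over $p$. By weak approximation and Krasner's lemma we can choose $F/F_0$ in which the primes over $p$ split completely, and such that $K_0F/F$ is unramified at all other finite primes. The group $Gal(K_0F/F)$ still contains all conjugates of $t$, so it equals $N$. Now $V$ extends to a finite flat group scheme over $O_F$, and Lemma 1 applies. □

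We close the section with examples. In each of them $N$ is the normal closure of $t$ in the group indicated.

*Classical groups.* Let $\omega$ generate $\mathbb F_q^\times$. Take $t=diag(\omega,1,\dots,1)$ in $GL_d(q)$, or $t=diag(\omega I,I)$ in $GSp_d(q)$. For an orthogonal space choose isotropic vectors $x,y$ with $xy+yx=1$ in the Clifford algebra. Take $t=\omega xy+yx$ in the special Clifford group, acting on that algebra by left multiplication; its eigenvalues are $\omega$ and $1$. For unitary groups let $\omega$ generate $\mathbb F_{q^2}^\times$ and take the similitude $t=diag(\omega,\omega^q,\dots,\omega^q)$ in an orthonormal basis. These are noncentral Raynaud elements of the underlying $\mathbb F_p$-spaces. So every classical simple group of characteristic $p$ is a composition factor of some $N_p$.

*The primes $2$ and $3$.* For $p=2$ every matrix of odd order is a Raynaud element, and for $p=3$ every involution is one. Regular representations show that every nonabelian simple group occurs as $N_2$ and as $N_3$.

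*The prime $5$.* The normalizer of $R=4\circ2^{1+2a}$ in $GL_{2^a}(\mathbb F_5)$ is an extension of $Sp_{2a}(2)$ by $R$. It contains the Raynaud element $diag(1,2)\otimes I$, which is not in $R$. So $Sp_{2a}(2)$ is a composition factor of some $N_5$ for every $a\ge3$.

## 3 Groups generated by Raynaud elements

In this section $p\ge7$, and $V$ is a finite dimensional $k$-space. We consider a finite group $N\subseteq GL(V)$ which acts semisimply and is generated by a union $T$ of conjugacy classes of Raynaud elements. We fix $f$ and $\omega$ for each class. Note that
$$\omega^{\sum d_ip^i}=1\ \text{ and }\ |d_i|\le p-2\ \ (0\le i<f)\quad\Longrightarrow\quad\text{all } d_i=0,\tag{1}$$
because $|\sum d_ip^i|<p^f-1$.

For $t\in T$ let $\gamma_{t,i}$ be the cocharacter of $GL(V)$ which has weight $e_i$ on the $\omega^{\sum e_jp^j}$-eigenspace of $t$. These cocharacters commute, and $t=\prod_i\gamma_{t,i}(\omega^{p^i})$. Let $H$ be the connected algebraic group generated by their images, for all $t\in T$. It contains $N$ and preserves every $N$-submodule of $V$. Hence $V$ is a semisimple $H$-module and $H$ is reductive.

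Fix a simple factor $L$ of the adjoint group of $H$, with simply connected cover $\tilde L$. Let $X$ be the image of $N$ in $L$ and $\tilde X$ its preimage in $\tilde L$. We use the same letters for the images of $t$ and $\gamma_{t,i}$ in $L$. The *width* of a cocharacter $\gamma$ on an $\tilde L$-module is the maximum of $\langle\nu-\nu',\gamma\rangle$ over its weights $\nu,\nu'$.

**Lemma 5** *Let $M$ be an $\tilde L$-module whose weights are congruent modulo the root lattice, and on which all $\gamma_{t,i}$ have width at most $p-2$. Then every $\tilde X$-submodule of $M$ is an $\tilde L$-submodule.*

*Proof:* Suppose two weights $\nu,\nu'$ agree on a lift of $t$. By (1), $\langle\nu-\nu',\gamma_{t,i}\rangle=0$ for all $i$. So the tori of $\tilde L$ lying over the $\gamma_{t,i}$ act by scalars on each eigenspace of that lift. These tori generate $\tilde L$. □

**Lemma 6** *There is a nontrivial irreducible $\tilde L$-module $U$ on which all $\gamma_{t,i}$ have width at most $1$. The group $L$ is classical, and for its natural module $W$ one of the following holds:*

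*(I) all $\gamma_{t,i}$ have width at most $1$ on $W$;*

*(II) $L$ has type $B_r$ $(r\ge3)$ or $D_r$ $(r\geq5)$, and each nontrivial $\gamma_{t,i}$ has weights $1,0,\dots,0,-1$ on $W$.*

*Proof:* Take for $U$ a nontrivial composition factor of $V$, with highest weight $\lambda$. A nonzero dominant coweight $\gamma$ has width $\langle\lambda-w_0\lambda,\gamma\rangle\geq1$ on $U$. The pairs for which this equals $1$ are well known [8, 1.3.7–1.3.9]. In type $A$, $\gamma$ is fundamental. In types $B_r$ and $C_r$ the pair $(\lambda,\gamma)$ is $(\varpi_r,\varpi_1^\vee)$ and $(\varpi_1,\varpi_r^\vee)$ respectively. In type $D_r$, up to diagram automorphisms, it is one of these two pairs. There are none in the exceptional types. We regard $B_2$ as $C_2$ and $D_3$ as $A_3$, and in type $D_4$ we take $W=U$. □

In both cases the widths are at most $4$ on $W\otimes W^*$ and at most $5$ on $\wedge^5W$.

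Let $\alpha$ be a root for a maximal torus containing the $\gamma_{t,i}$. Roots are weights of $End(V)$, so $\epsilon_i=\langle\alpha,\gamma_{t,i}\rangle\in\{0,\pm1\}$. Identify $\omega$ with the complex number $\exp(2\pi\sqrt{-1}/(p^f-1))$, and read the indices modulo $f$. Then
$$\alpha(t)=\exp(2\pi\sqrt{-1}\,\theta),\qquad \theta=\sum_{j\ge1}\epsilon_{-j}p^{-j},\qquad |\theta|\le\frac1{p-1}\le\frac16.\tag{2}$$
In particular, if $t\ne1$ in $L$, then its order is at least $6$.

**Lemma 7** *$X$ has no nontrivial abelian normal subgroup.*

*Proof:* By Lemma 5, $\tilde X$ is irreducible on $W$, so $O_p(X)=1$. Let $A$ be an abelian normal subgroup of order prime to $p$. Each $t\in T$ permutes the weight spaces of $A$ in $Lie(L)$. A cycle of length $\ell>1$ would make a whole coset of the $\ell$-th roots of unity occur as eigenvalues of $t$, contrary to (2). So $t$ centralizes $A$. By (1), $A$ then centralizes all $\gamma_{t,i}$. Thus $A$ is central in $L$, and $A=1$. □

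**Lemma 8** *Let $t\in T$ be nontrivial in $L$. Then one of the following holds:*

*(a) a lift of $t$ has exactly two eigenvalues on $U$, and their ratio has order $p-1$ or $p+1$;*

*(b) for some root $\alpha$, the order $m$ of $\alpha(t)$ satisfies $m=25$, or $m\ge43$ and $m\ne56$.*

*Proof:* Let $\alpha(t)\neq1$ have order $m$, which is prime to $p$. Shifting the digits of $\theta$ in (2), or changing its sign, does not change $m$.

If some digit is $0$, we may assume $0<|\theta|\le1/(p(p-1))$. Then $m\ge p(p-1)$, and (b) holds.

Suppose all digits are $\pm1$, but they are neither constant nor alternating. We may assume that they begin with $1,1,-1$. Then
$$\frac2{p^3}\le\frac1{p-1}-\theta\le\frac2{p^2(p-1)}.$$
The middle term is $c/(m(p-1))$ for a positive integer $c\equiv m\pmod{p-1}$. Hence $cp^2/2\le m\le cp^3/(2(p-1))$. For $p\ge11$ this gives $m>60$. For $p=7$ it gives $m\ge49$ if $c\geq2$, and $m=25$ if $c=1$. Again (b) holds.

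There remains the case where the digits of every root are constant or alternating. Write $\gamma_i=\gamma_{t,i}$. Every root is then killed by $\gamma_1-\gamma_0$ or by $\gamma_1+\gamma_0$. The roots outside a hyperplane span a subspace stable under the Weyl group, hence the whole space. Therefore $\gamma_1=\pm\gamma_0$, and $\gamma_i=(\pm1)^i\gamma_0$ for all $i$. So $t=\gamma_0(\xi)$, where $\xi=\omega^{\sum(\pm p)^i}$ has order $p\mp1$. Since $\gamma_0$ has width $1$ on $U$, we get (a). □

**Lemma 9** *Let $t,t'\in GL(U)$ be noncommuting semisimple elements with eigenvalues $1$ and $\xi$, where $\xi$ has order $p\pm1$. Then $Y=\langle t,t'\rangle$ contains an element $u\ne1$ with $(u-1)^2=0$.*

*Proof:* The involutions $s\in\langle t\rangle$ and $s'\in\langle t'\rangle$ generate a dihedral group $D$, which spans the same subalgebra of $End(U)$ as the finite group $Y$.

Suppose $p\nmid|D|$. Then $U$ is a direct sum of simple $Y$-modules of dimension at most $2$, and one of them has dimension $2$. The image of $Y$ in the corresponding $PGL_2(k)$ is irreducible and generated by two elements of order at least $6$. It is therefore not cyclic, dihedral, $A_4$, $S_4$ or $A_5$, so its order is divisible by $p$. Any element of order $p$ in $Y$ will do.

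Suppose $p\mid|D|$. An element $v\in D$ of order $p$ is inverted by $s$, and $v-1$ lies in the radical of our subalgebra. So $v\in O_p(Y)$, and $t$ does not centralize $O_p(Y)$. Choose a minimal $p$-subgroup $Q\subseteq Y$ which $t$ normalizes but does not centralize. Then $Q$ has class at most $2$, and $t$ acts irreducibly and nontrivially on $Q/\Phi(Q)$ [11, 5.3.7].

Let $\mathfrak m$ be the radical of the algebra spanned by $Q$. The space $\mathfrak m/\mathfrak m^2$ is a nonzero quotient of $(Q/\Phi(Q))\otimes k$, and the eigenvalues of $t$ on $End(U)$ are $1,\xi^{\pm1}$. Hence $Q$ has at most two generators, and $\mathfrak m$ is generated by eigenvectors $x,y$ for $\xi,\xi^{-1}$, one of which may be zero. Each of $x,y$ kills one eigenspace of $t$ in $U$ and maps the other eigenspace into that one. In particular $x^2=y^2=0$.

If $Q$ is abelian, then $xy=yx$ kills both eigenspaces. So $\mathfrak m^2=0$, and we are done.

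Otherwise the commutator $u\ne1$ of two generators is central in $Q$, and $u-1\equiv\kappa(xy-yx)\pmod{\mathfrak m^3}$ with $\kappa\neq0$. Commuting $u$ with $x$ and with $y$ gives $xyx,\,yxy\in\mathfrak m^4$. Thus $\mathfrak m^3=0$, and $(u-1)^2=0$. □

We shall use Thompson's theorem on quadratic pairs [24, 6]: *for $p\geq5$, a finite irreducible linear group over $\mathbb F_p$ generated by elements $u$ with $(u-1)^2=0$ is a central product of quasisimple groups of Lie type in characteristic $p$.*

We also need the following part of [12, Theorems 2.11 and 2.12]. Here $d=\dim W$, and $Y$ is a finite subgroup of the classical group $SL(W)$, $Sp(W)$ or $SO(W)$. Composition factors are taken with respect to that group, and $F^*$ denotes the generalized Fitting subgroup.

**Theorem 2** *(i) Let $d\le4$, in the linear or symplectic case. Suppose that, for $a+b\in\{3,4\}$, the composition factors of $W^{\otimes a}\otimes W^{*\otimes b}$ stay irreducible on $Y$, and that nonisomorphic ones stay nonisomorphic. Then $O^{p'}(Y)$ is $SL_d(q)$, $SU_d(q)$ or $Sp_4(q)$ with $p\mid q$, or else $d=2$ and $Y=SL_2(5)$.*

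*(ii) Let $d\ge5$, and suppose that the composition factors of $W\otimes W^*$ stay irreducible on $Y$. Then either $F^*(Y)$ is the product of its centre and an extraspecial group, or $S=F^*(Y)/Z(F^*(Y))$ is simple and one of the following holds:*

*(A) $S$ is classical of characteristic $p$ with natural module $W$, or $d=8$, $Y\subset SO(W)$ and $S={}^3D_4(q)$ with $p\mid q$;*

*(B) $S$ is alternating;*

*(C) $S$ is $PSp_{2a}(3)$, $PSp_{2a}(5)$ or $PSU_a(2)$, and $W$ is the reduction of a complex Weil module;*

*(D) $S$ is sporadic, or is one of $L_2(7)$, $L_2(11)$, $L_2(13)$, $L_3(4)$, $U_3(3)$, $U_4(2)$, $U_4(3)$, $U_6(2)$, $Sp_4(4)$, $Sp_6(2)$, $\Omega_8^+(2)$, $\Omega_7(3)$, ${}^2B_2(8)$, ${}^3D_4(2)$, $G_2(3)$, $G_2(4)$, ${}^2F_4(2)'$, $F_4(2)$, ${}^2E_6(2)$.*

**Proposition 1** *The group $[X,X]$ is a classical simple group of characteristic $p$, of the same root type as $L$. Its centralizer in $L$ is trivial.*

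*Proof:* By Lemmas 5 and 6, the image $Y$ of $\tilde X$ in $GL(W)$ satisfies the hypotheses of Theorem 2. For nonisomorphism in (i), apply Lemma 5 to the graph of an isomorphism. The group $SL_2(5)$ is excluded because $X$ has an element of order at least $6$. The extraspecial case is excluded by Lemma 7. So $X$ is almost simple, with socle $S$. Fix $t\in T$ which is nontrivial in $L$. We consider two cases.

*Case 1: $d\le4$, or (A) holds.*

Here $S=O^{p'}(L^\sigma)$ for a Steinberg endomorphism $\sigma$ of $L$, and $C_L(S)=1$. For $h\in X$ the element $h^{-1}\sigma(h)$ centralizes $S$, so $X\subseteq L^\sigma$. As $L^\sigma/S$ is abelian, $[X,X]=S$.

It remains to exclude ${}^3D_4(q)$. In that case $\sigma$ permutes the three $8$-dimensional modules cyclically, up to Frobenius twists. On $W=U$, the ratios of eigenvalues of $t$ have the form $\omega^{\sum\epsilon_ip^i}$ with $|\epsilon_i|\le1$. Since $\sigma(t)=t$, the same holds on the other two modules. The $\gamma_{t,i}$ are trivial or minuscule, so their widths on these modules are at most $2$. By (1) the widths are in fact at most $1$. But no nonzero coweight of $D_4$ has width at most $1$ on all three modules. Thus $t=1$, a contradiction.

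*Case 2: $d\geq5$, and (B), (C) or (D) holds.*

We show that this case does not occur. First, $S$ is not of Lie type in characteristic $p$. The only candidates are the groups $L_2(p)$ with $p\le13$. For these the irreducible modules of $X$ have dimension at most $13$, while $W\otimes W^*$ has a larger composition factor.

Suppose Lemma 8(a) holds. By Lemma 7, some conjugate of $t$ does not commute with $t$. After rescaling, Lemma 9 yields an element $u\neq1$ with $(u-1)^2=0$ in the group generated by $\tilde X$ and finitely many scalars on $U$. Its normal closure acts semisimply on $U$. Thompson's theorem, applied to a nontrivial simple constituent over $\mathbb F_p$, shows that $S$ is of Lie type in characteristic $p$. This is false, so Lemma 8(b) holds. Let $m$ be as there. We now go through the list.

*Small groups.* Let $S$ be $A_5$, $A_6$, or a group in (D) other than
$$HN,\ Th,\ Ly,\ Fi_{23},\ J_4,\ Fi_{24}',\ {}^2E_6(2),\ Co_1,\ B,\ M.$$
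By [7], $Aut(S)$ has no element of order $25$. It has no element of order greater than $42$ either, except for order $56$ when $S=O'N$. This contradicts (b).

*The first seven of these ten groups.* By Lemma 5, $\tilde X$ is irreducible on the composition factor of $\wedge^5W$ with highest weight $\varpi_5$. Counting the Weyl conjugates of this weight gives
$$|Aut(S)|\ge|X|\ge\delta(d)^2,\qquad \delta(d)=32\binom{\lfloor d/2\rfloor}5 .$$
The minimal degrees of projective representations in characteristic at least $7$ [13, 20] show that this is impossible:

| $S$ | $d\ge$ | $\delta(d)>$ | order of $Aut(S)$ less than |
|---|---|---|---|
| $HN$ | $133$ | $2\cdot10^8$ | $10^{15}$ |
| $Th$ | $248$ | $7\cdot10^9$ | $10^{17}$ |
| $Ly,\ Fi_{23},\ J_4,\ Fi_{24}',\ {}^2E_6(2)$ | $782$ | $2\cdot10^{12}$ | $3\cdot10^{24}$ |

*The remaining groups.* These are $Co_1$, $B$, $M$, the alternating groups of degree at least $7$, and the groups in (C). We claim that the set of eigenvalues of $t$ on $Lie(L)$ is stable under $z\mapsto z^j$, for all $j$ in a subgroup of index at most $2$ of the units modulo the order of $t$.

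For the alternating and the three sporadic groups, $t$ is even conjugate in $X$ to these powers. This is elementary for the former, and can be read from [7] for the latter.

In case (C), $W$ lifts to a unique complex Weil module $W_0$, whose character takes values in a quadratic field. Hence $X$ fixes the class of $W_0$ and acts on $End(W_0)$, lifting $End(W)$. This is the only action by algebra automorphisms which extends that of $S$. So its character is fixed by every Galois automorphism which fixes the character of $W_0$. The same holds for the symmetric and alternating parts when $W$ is self-dual. The eigenvalues on $Lie(L)$ are those on $End(W)$ or on one of these parts, and the claim follows.

By the claim and (2), a coset of a subgroup of index at most $2$ in $(\mathbb Z/m)^\times$ gives primitive $m$-th roots of unity which all have real part at least $1/2$. Their sum is $\mu(m)$ or $(\mu(m)\pm\tau)/2$, where $\mu$ is the Möbius function and $\tau$ is a Gauss sum with $|\tau|\le\sqrt m$. Therefore
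$$\varphi(m)\le2\,(|\mu(m)|+\sqrt m).$$
This fails for $m=25$ and for all $m\ge43$. Indeed, for $m\ge120$ use $\varphi(m)\ge m^{2/3}$. For $43\le m<120$ the right side is below $24$, so only $m=44,46,48,50,54,60,66$ need checking. This contradicts (b), and Case 2 is impossible. □

We can now state the main result.

**Theorem 3** *Let $F$ be a number field and $G\subset GL_n(\overline{\mathbb Z})$ a finite $F$-stable group with field of definition $K$.*

*(i) The inertia groups of the finite primes generate the direct product $\prod_pN_p$ in $Gal(K/F)$.*

*(ii) Let $p\ge7$ be unramified in $F$, and put $N=N_p/O_p(N_p)$. The commutator subgroup of $N/Z(N)$ is a direct product, possibly empty, of classical simple groups of characteristic $p$. Its centralizer in $N/Z(N)$ is trivial.*

*(iii) For $p\geq7$, every classical simple group of characteristic $p$ is a composition factor of $N_p$ for some $F$ unramified at $p$ and some $G$. Statement (ii) is false for $p=2,3,5$.*

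*Proof:* Part (i) is in Lemma 2, and (iii) follows from the examples of Section 2.

By Lemmas 2 and 3, the present section applies to $N$ acting on $V_p\otimes k$. Put $Z=N\cap Z(H)$. Then $N/Z$ is a subdirect product of the groups $X$ attached to the simple factors of the adjoint group of $H$. Its commutator subgroup is a subdirect product of the simple groups $[X,X]$, hence is isomorphic to a direct product of some of them. By Proposition 1 its centralizer is trivial. In particular $Z=Z(N)$. □

## 4 Reduction

From now on $F=\mathbb Q$. By Minkowski's theorem and Lemma 2 we have $\Gamma=\prod_pN_p$. We write $\chi$ for the cyclotomic character modulo $p$. By Oort and Tate [23], the only group schemes of order $p$ over $\mathbb Z$ are $\mathbb Z/p$ and $\mu_p$.

**Proposition 2** *Let $V$ be a simple $\mathbb F_p[Gal(\overline{\mathbb Q}/\mathbb Q)]$-module of order greater than $p$ which comes from a finite flat group scheme over $\mathbb Z$. Let $N\subseteq GL(V)$ be the image of the Galois group. Then $p\ge23$, and $N/Z(N)$ is almost simple. Its commutator subgroup is a classical simple group of characteristic $p$ other than $PSL_2(q)$.*

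*Proof:* The bound on $p$ is the result of [1, 9, 10] quoted in the introduction.

Let $V'$ be a simple summand of $V\otimes k$. It is faithful for $N$, and we apply Section 3 to it. By Lemma 3 we can take for $T$ the conjugacy class of a single tame inertia element $t$. Frobenius shows that $t^p$ is conjugate to $t$, and $\gamma_{t^p,i}=\gamma_{t,i-1}$. So all our cocharacters are conjugate under $N\subseteq H$, and each of them is nontrivial in every simple factor $L$. The module $V'$ is a tensor product over these factors, and widths add. Hence there is at most one factor.

If there is none, then $V'$ is a character unramified outside $p$. It is then a power of $\chi$, so $|V|=p$, contrary to our assumption.

If $L$ has type $A_1$, then $\dim V'=2$ and each $\gamma_{t,i}$ has weights $0,1$. Thus $\det V'=\chi$. So $V'$ is odd and irreducible, of level $1$ and Serre weight $2$ [22, §2.8]. By Khare's theorem [14] it comes from a cusp form of weight $2$ for $SL_2(\mathbb Z)$, and there is none.

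The result now follows from Proposition 1. □

**Proposition 3** *The group $\Gamma$ is abelian if and only if, for every $p$, all $p$-factors of $G$ have order $p$.*

*Proof:* If $\Gamma$ is abelian, the $p$-factors are given by powers of $\chi$, as above.

For the converse fix $p$, and replace $G$ by $G/\prod_{\ell\ne p}P_\ell$. By Lemma 1 and the proof of Lemma 2, this is a $\mathbb Q$-stable group with Galois group $N_p$ and with the same group $P=P_p$. If $p=2$, then $N_2$ is a $2$-group by Lemma 2, and Theorem 1 applies. So let $p$ be odd.

We recall why an extension $0\to\mathbb Z/p\to E\to\mu_p\to0$ over $\mathbb Z$, killed by $p$, splits as a Galois module. The connected component splits it over $\mathbb Z_p$. Its points therefore generate an unramified $p$-extension of $\mathbb Q(\zeta_p)$, on whose Galois group $Gal(\mathbb Q(\zeta_p)/\mathbb Q)$ acts by $\chi^{-1}$. This extension is trivial: for $p\geq5$ by Herbrand's theorem, as $B_2=1/6$, and for $p=3$ because the class number is $1$.

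Consequently $P/\Phi(P)$ has a submodule whose factors are all $\mu_p$, such that the quotient is étale. This submodule contains the images of all the $G(\beta)$, so it is the whole module. Thus $P/\Phi(P)$ is connected at $p$. Each $G(\beta)$ then maps onto it, so $G(\beta)=P$, and all factors of $P$ are $\mu_p$.

If $P$ were nonabelian, the commutator pairing would produce a factor with character $\chi^2\ne\chi$. So $P$ is abelian. Its Cartier dual is étale over $\mathbb Z$, hence constant, and $P$ is a product of groups $\mu_{p^a}$.

The Galois action on $G/P$ is trivial, so each coset of $P$ defines a $P$-torsor over $\mathbb Z$. These torsors are trivial, since $H^1_{fppf}(\mathbb Z,\mu_{p^a})=0$ for odd $p$. Thus every coset contains a rational point, and the field of definition lies in $\mathbb Q(\mu_{p^\infty})$. □

Together with Lemma 1, the two propositions give our form of Mazur's reduction.

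**Theorem 4** *Conjecture 2 holds for $G$ unless $\Gamma$ has a composition factor which is a classical simple group of characteristic $p\ge23$ other than $PSL_2(q)$. The full conjecture is equivalent to a positive answer to Tate's question. It holds if and only if there is no $\mathbb Q$-stable group $G$ such that, for some $p\geq 23$:*

*— $K$ is unramified at all finite primes other than $p$;*

*— $G$ is an elementary abelian $p$-group and a simple $\Gamma$-module;*

*— $\Gamma/Z(\Gamma)$ is almost simple, and its commutator subgroup is a classical simple group of characteristic $p$ other than $PSL_2(q)$.*

Although the reduction changes $n$, it yields bounds on the dimension of a counterexample.

**Corollary 1** *Conjecture 2 holds for $n<529$, and Conjecture 1 holds for $n<3481$.*

*Proof:* Suppose $\Gamma$ is nonabelian, and choose a $p$-factor $V$ of order greater than $p$. We claim that $n\ge p^2$.

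Let $E$ be the last term of the derived series of $N_p$. It acts nontrivially on $P_p$. By Lemma 2 and Proposition 2, every simple quotient of $E$ has nonabelian Sylow $p$-subgroups. So $E$ acts trivially on any set with fewer than $p^2$ elements, and it has no nontrivial homomorphism to $GL_2(\mathbb F_p)$.

Assume $n<p^2$. Traces of elements of $G$ are cyclotomic and $E$ is perfect, so $E$ preserves the character of $P_p$ on $\overline{\mathbb Q}^n$. Hence it fixes each irreducible constituent $\psi$, and acts on $R=P_p/\ker\psi$. We show that this action is trivial.

This is clear if $\psi(1)=1$. Otherwise $\psi(1)=p$, and $R$ has an abelian subgroup $A$ of index $p$. If $A$ is unique, then $E$ fixes the $p$ linear constituents of $\psi|_A$, so it is trivial on $A$ and on $R/A$. If $A$ is not unique, then $|R/Z(R)|=p^2$, and $E$ is trivial on $Z(R)$ and on $R/Z(R)$. In either case the perfect group $E$ acts on $R$ through a $p$-group, hence trivially.

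It follows that $E$ is trivial on $P_p$, a contradiction. So $n\ge p^2\ge23^2=529$.

Now let $K$ be totally real. The subfield cut out by $V$ has degree $\nu\geq23^3$. Its root discriminant is less than $p^{p/(p-1)}$ by [10], and at least $60e^{-254/\nu}>58$ by Odlyzko [18]. Since $53^{53/52}<58$, we get $p\ge59$ and $n\ge 59^2=3481$. For smaller $n$ the group $\Gamma$ is abelian, and Theorem 1 applies. □

**Remark.** The range recorded in [17] for totally real fields is $n<43$. Applying Corollary 1 to an orthogonal sum, we see that two positive definite lattices over $\mathbb Z$ of rank at most $1740$ are isometric as soon as they become isometric over the integers of a totally real field.

We have not been able to exclude the situation of Theorem 4. Its smallest case is a three-dimensional representation modulo $p$ which is unramified outside $p$, finite flat at $p$, and has image containing $SL_3(\mathbb F_p)$. By Theorem 3(iii) such groups occur over other base fields unramified at $p$, so excluding them must use some further global property of $\mathbb Q$.

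## References

[1] V. A. Abrashkin, Galois moduli of period $p$ group schemes over a ring of Witt vectors, Math. USSR-Izv. 31 (1988).

[2] H.-J. Bartels, D. A. Malinin, Finite Galois stable subgroups of $GL_n$, in *Noncommutative Algebra and Geometry*, Lect. Notes Pure Appl. Math. 243 (2006).

[3] H.-J. Bartels, D. A. Malinin, On finite Galois stable subgroups of $GL_n$ in some relative extensions of number fields, J. Algebra Appl. 8 (2009).

[4] H. F. Blichfeldt, *Finite Collineation Groups*, Chicago, 1917.

[5] F. Calegari, Even Galois representations and the Fontaine–Mazur conjecture II, J. Amer. Math. Soc. 25 (2012).

[6] A. Chermak, Quadratic pairs, J. Algebra 277 (2004).

[7] J. H. Conway et al., *Atlas of Finite Groups*, Oxford, 1985.

[8] P. Deligne, Variétés de Shimura, Proc. Sympos. Pure Math. 33, part 2 (1979).

[9] L. Dembélé, R. Schoof, Finite flat group schemes over $\mathbb Z$ killed by 19; and GRH and finite flat group schemes over $\mathbb Z$, J. Théor. Nombres Bordeaux 37 (2025), 569–578.

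[10] J.-M. Fontaine, Il n'y a pas de variété abélienne sur $\mathbb Z$, Invent. Math. 81 (1985).

[11] D. Gorenstein, *Finite Groups*, Harper and Row, 1968.

[12] R. M. Guralnick, P. H. Tiep, Decompositions of small tensor powers and Larsen's conjecture, Represent. Theory 9 (2005); arXiv:math/0502080.

[13] C. Jansen, The minimal degrees of faithful representations of the sporadic simple groups and their covering groups, LMS J. Comput. Math. 8 (2005).

[14] C. Khare, Serre's modularity conjecture: the level one case, Duke Math. J. 134 (2006).

[15] E. Khrebtova, D. Malinin, On finite Galois stable arithmetic groups and their applications, J. Algebra Appl. 7 (2008), 773–783.

[16] Y. Kitaoka, H. Suzuki, Finite arithmetic subgroups of $GL_n$, IV, Nagoya Math. J. 142 (1996).

[17] M. Mazur, Finite arithmetic subgroups of $GL_n$, arXiv:math/9803170.

[18] A. M. Odlyzko, Lower bounds for discriminants of number fields, Acta Arith. 29 (1976); II, Tôhoku Math. J. 29 (1977).

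[19] M. Raynaud, Schémas en groupes de type $(p,\dots,p)$, Bull. Soc. Math. France 102 (1974).

[20] G. M. Seitz, A. E. Zalesskii, On the minimal degrees of projective representations of the finite Chevalley groups, II, J. Algebra 158 (1993).

[21] J.-P. Serre, Lettres à Ken Ribet and Lettre à Marie-France Vignéras, in *Œuvres* IV, Springer, 2000.

[22] J.-P. Serre, Sur les représentations modulaires de degré 2 de $Gal(\overline{\mathbb Q}/\mathbb Q)$, Duke Math. J. 54 (1987).

[23] J. Tate, F. Oort, Group schemes of prime order, Ann. Sci. École Norm. Sup. 3 (1970).

[24] J. G. Thompson, Quadratic pairs, Actes du Congrès International des Mathématiciens (Nice, 1970), vol. 1.

[25] J.-P. Wintenberger, Démonstration d'une conjecture de Lang dans des cas particuliers, J. reine angew. Math. 553 (2002).
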